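\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\w}{\boldsymbol w}
\newcommand{\W}{\mathcal W}

\title{The Number of Trees Determined by Their Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is determined by its spectrum if no other graph has the same adjacency eigenvalues. Schwenk proved in 1973 that almost no tree has this property. We show that, nevertheless, at least $\exp(cn)$ trees on $n$ vertices have it, for an absolute constant $c>0$ and all large $n$. This is the correct order of growth, and it answers a question of Koval and Kwan. The same construction gives exponentially many graphs that are determined by their chromatic polynomial.
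\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$ with adjacency matrix $A$, write $\phi(G,x)=\det(x-A)$. We say that $G$ is \emph{determined by its spectrum}, or \emph{DS}, if every graph with the same characteristic polynomial is isomorphic to $G$. Our subject is the set
\[
\mathcal D_n:=\{\text{isomorphism classes of DS trees on $n$ vertices}\}.
\]
A member of $\mathcal D_n$ has to be distinguished from all graphs, including disconnected graphs and graphs with cycles. There are fewer than $4^n$ unlabelled trees on $n$ vertices, so $|\mathcal D_n|\le \exp(O(n))$. We prove that this trivial estimate has the right form.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that $|\mathcal D_n|\ge\exp(cn)$ for all sufficiently large $n$.
\end{theorem}

The proof uses very little of the spectrum, and for this reason it extends to two other invariants. A graph is \emph{matching unique} if no other graph has the same matching polynomial, and \emph{chromatically unique} if no other graph has the same chromatic polynomial.

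\begin{theorem}\label{thm:second}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$, at least $\exp(cn)$ unlabelled trees on $n$ vertices are matching unique, and at least $\exp(cn)$ unlabelled graphs on $n$ vertices are chromatically unique.
\end{theorem}

The graphs in both theorems are explicit up to one large constant, which comes from a compactness argument. We do not compute a value of $c$.

\subsection{Background}

The question of which graphs are DS dates from the 1950s; see the survey of van Dam--Haemers \cite{vdh}. Almost all graphs are conjectured to be DS. For trees the opposite holds: by a theorem of Schwenk \cite{schwenk}, almost every tree contains a branch that can be exchanged for a different one without changing the spectrum. Positive results for trees have concerned special families. These include paths \cite{vdh}, most trees with three leaves (Wang--Xu \cite{wx}), and trees of spectral radius at most $\sqrt{2+\sqrt5}$, among which the DS ones were identified by Ghareghani--Omidi--Tayfeh-Rezaie \cite{got}. Each of these families has polynomially many members on $n$ vertices.

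Even for unrestricted graphs, the best lower bound was for a long time $\exp(\Omega(\sqrt n))$. Koval--Kwan \cite{kk} raised it to $\exp(\Omega(n))$, using line graphs of cycles with attached leaves. They recover the positions of the leaves from spectral moments, and they exclude other graphs through the classification of graphs with least eigenvalue at least $-2$. In \cite[Section~1.1]{kk} they asked whether there are exponentially many DS trees. Theorem~\ref{thm:main} answers this question, and it also gives a short new proof of their theorem. More recently, Xiang \cite{xiang} showed that almost all graphs are determined by their spectrum together with that of their complement. That result concerns dense graphs and gives no information about trees.

\medskip

The chromatic problem has a similar history. Bollob\'as--Pebody--Riordan \cite{bpr} conjectured that almost all graphs are chromatically unique. Many examples are known; see Dong--Koh--Teo \cite{dkt} and Noy \cite{noy}, the latter also for matching uniqueness. The largest earlier families that we know of, such as complements of suitable unions of cycles, are indexed by integer partitions and have size $\exp(O(\sqrt n))$.

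\subsection{Overview of the proof}

Our starting point is the idea behind Jain's recent lower bound for the number of distinct spanning-tree counts \cite{jain}. He attaches a graph to each word $\w$, and arranges for a determinant of that graph to have a \emph{factor} which records two consecutive continuants of $\w$. The continued fraction algorithm recovers $\w$ from these continuants, and the rest of the determinant is never examined. In \cite{jain} the planted factor cannot be told apart from the other divisors. The divisor bound shows that this ambiguity is harmless for counting values.

A uniqueness theorem allows no such ambiguity, so we plant a factor that can be recognized. The tree $T_{\w}$ in Figure~\ref{fig:tree} is a long path with leaves attached at distances $w_1,w_2,\dots,w_m$, all large, and with a small \emph{head} at one end. The attached leaves create eigenvalues close to $\beta=\sqrt{2+\sqrt5}=2.058\ldots$, while the head creates a single eigenvalue $\lambda_{\w}$ close to a smaller number $\alpha=2.019\ldots$. Our factor is $x-\lambda_{\w}$. It is identified by its position on the real line, which takes the place of the divisor bound. The equation $\phi(T_{\w},\lambda_{\w})=0$ prescribes a ratio of consecutive continuants, and expanding this ratio as a continued fraction returns $\w$. We do this in Section~\ref{sec:warmup}, for competitors that have the same general shape as $T_{\w}$.

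In Sections~\ref{sec:small} and~\ref{sec:proof} we show that there are no other competitors. A graph cospectral with $T_{\w}$ has spectral radius at most $\beta+o(1)$, and this leaves very few possibilities for its local structure. Only one of them, the head, can create an eigenvalue near $\alpha$. The component with eigenvalue $\lambda_{\w}$ therefore has a head, and reading from that head shows that the component is all of $T_{\w}$. Section~\ref{sec:second} reduces Theorem~\ref{thm:second} to the same statement.

\medskip

Several ingredients are classical. The numbers $\alpha$ and $\beta$ are limit points of spectral radii found by Hoffman \cite{hoffman}, and Shearer \cite{shearer} used continued fractions of caterpillars to show that every number above $\beta$ is such a limit point. The structure of graphs with spectral radius near $\beta$ is described in \cite{cdg,bn,wn}, and the analogue relevant to chromatic polynomials in \cite{zhao}. We prove the simple limiting form that we need.

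\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt},font=\small]
\foreach \a in {0,3,6,9,12}{\node[v] at (\a,0) {}; \node[v] at (\a,.7) {}; \draw (\a,0)--(\a,.7);}
\foreach \a in {-1.4,-.7,12.7}{\node[v] at (\a,0) {};}
\draw (-1.4,0)--(0,0); \draw (12,0)--(12.7,0);
\draw[dashed] (0,0)--(6.8,0); \draw[dashed] (8.2,0)--(12,0);
\node at (7.5,0) {$\cdots$};
\node at (1.5,.3) {$w_1$}; \node at (4.5,.3) {$w_2$}; \node at (10.5,.3) {$w_m$};
\node at (0,-.4) {$0$}; \node at (3,-.4) {$b_1$}; \node at (6,-.4) {$b_2$};
\node at (9,-.4) {$b_{m-1}$}; \node at (12,-.4) {$b_m$};
\end{tikzpicture}
\caption{The tree $T_{\w}$, with its head on the left. A dashed segment labelled $w_j$ is a path with $w_j$ edges.}
\label{fig:tree}
\end{figure}

\section{Preliminaries}\label{sec:prelims}

Graphs are simple, and finite unless we say otherwise. Eigenvalues and roots are counted with multiplicity. A \emph{branch vertex} is a vertex of degree at least three. A \emph{leg of length $k$} at $v$ is a pendant path with $k$ edges attached at $v$. A \emph{head} is a vertex of degree three with a leg of length $1$ and a leg of length $2$.

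For a graph $G$ on $n$ vertices, put
\[
\mu(G,x)=\sum_{M}(-1)^{|M|}x^{n-2|M|},
\qquad
\eta(G,x)=\sum_{\pi}(-1)^{n-|\pi|}x^{2|\pi|-n},
\]
where $M$ ranges over matchings and $\pi$ over partitions of $V(G)$ into cliques. Thus $\mu$ is the matching polynomial, and the Laurent polynomial $\eta$ is a normalization of the adjoint polynomial \cite{dkt}. The complement of $G$ has $\sum_\pi k(k-1)\cdots(k-|\pi|+1)$ proper $k$-colourings. Hence two graphs have the same $\eta$ if and only if their complements have the same chromatic polynomial. Each of $\phi,\mu,\eta$ has leading term $x^n$ and is multiplicative over components. We have $\eta=\mu$ for triangle-free graphs and $\eta=\mu=\phi$ for forests.

For $p\in\{\phi,\mu,\eta\}$, let $\rho_p(G)$ be the largest positive root of $p(G,x)$, or $0$ if there is none. The next two lemmas are standard; see \cite{bh,csikvari,godsil}.

\begin{lemma}\label{lem:monotone}
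If $F$ is a subgraph of $G$, then $\rho_p(F)\le\rho_p(G)$. In particular, the maximum degree of $G$ is at most $\rho_p(G)^2$.
\end{lemma}

\begin{proof}
For $\phi$ this is the Perron--Frobenius theorem. For $\mu$ and $\eta$ we use induction on the number of edges of $G$. Isolated vertices do not affect $\rho_p$, so it suffices to treat $F=G-e$ for an edge $e=uv$. We have
\[
\mu(G)=\mu(G-e)-\mu(G-u-v),\qquad \eta(G)=\eta(G-e)-x^{-1}\eta(G*e),
\]
where $G*e$ is obtained by replacing $u$ and $v$ with one vertex joined to their common neighbours. Both $G-u-v$ and $G*e$ are isomorphic to subgraphs of $G-e$. If $\rho_p(G-e)>0$, the induction hypothesis therefore gives $p(G,x)\le0$ at $x=\rho_p(G-e)$, as required. The last assertion follows by taking $F$ to be a star.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $F$ and $H$ be graphs with exactly one common vertex $o$, and put $S_p(F,o)=x-p(F)/p(F-o)$. Then
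\[
p(F\cup H)=p(F-o)\bigl(p(H)-S_p(F,o)\,p(H-o)\bigr).
\]
\end{lemma}

\begin{proof}
For $\phi$, take the Schur complement of the block indexed by $F-o$. Both $\mu$ and $\eta$ are sums over partitions into cliques (of size at most two in the case of $\mu$), in which a part of size $s$ has weight $(-1)^{s-1}x^{2-s}$. The part containing $o$ lies in $F$ or in $H$, and it lies in both only when it is $\{o\}$. So
\[
p(F\cup H)=p(F)p(H-o)+p(F-o)p(H)-x\,p(F-o)p(H-o),
\]
which is the stated identity.
\end{proof}

From now on, a real number $x>2$ comes with two auxiliary parameters:
\[
x=z+z^{-1},\qquad z>1,\qquad q=z^2.
\]
Let $\theta=1.324717\ldots$ be the real root of $\theta^3=\theta+1$. Let $\alpha=2.0198\ldots$ and $\beta=2.0581\ldots$ be the values of $x$ at $q=\theta$ and $q=(1+\sqrt5)/2$, respectively. The number $\alpha^2=\theta^2+\theta+1$ generates the cubic field $\mathbb Q(\theta)$, which is not totally real. Hence $\alpha$ is not an eigenvalue of any finite graph.

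The path $P_k$ on $k$ vertices has $\phi(P_k,x)=(z^{k+1}-z^{-k-1})/(z-z^{-1})>0$. Define
\[
g_k=\frac{\phi(P_{k-1},x)}{\phi(P_k,x)},
\qquad
s_k=zg_k=\frac{1-q^{-k}}{1-q^{-k-1}},
\]
and set $g_0=0$, $g_\infty=1/z$ and $s_\infty=1$. Then $g_k$ increases strictly to $g_\infty$ as $k\to\infty$. Since $g_k=1/(x-g_{k-1})$, each $g_k$ is nonincreasing in $x$. If $F$ is a tree, then $S_p(F,o)$ is the sum of $\phi(B-u)/\phi(B)$ over the neighbours $u$ of $o$, where $B$ is the component of $F-o$ containing $u$. A leg of length $k$ contributes $g_k$ to this sum.

We next recall continuants, with the sign convention of \cite{jain}. Let $K(y_0,\dots,y_\ell)$ be the determinant of the tridiagonal matrix with diagonal $y_0,\dots,y_\ell$ and off-diagonal entries $-1$. The empty continuant is $1$.

\begin{lemma}\label{lem:continuant}
Let $H$ consist of a path $0,1,\dots,\ell$ with legs attached, and let $x>2$. Let $y_i$ be $x$ minus the sum of $g_k$ over the legs attached at $i$, where $k$ denotes the length of the leg. Define $t_i\in\mathbb R\cup\{\infty\}$ by
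\begin{equation}\label{eq:cf}
t_{\ell+1}=\infty,\qquad t_i=y_i-\frac1{t_{i+1}}\quad(0\le i\le\ell).
\end{equation}
Then $t_i=0$ if and only if $x$ is an eigenvalue of the subtree formed by $i,\dots,\ell$ and the legs attached to them.
\end{lemma}

\begin{proof}
Eliminating the legs by Schur complements shows that the characteristic polynomial of this subtree, evaluated at $x$, is a positive multiple of $K_i:=K(y_i,\dots,y_\ell)$. We have $K_i=y_iK_{i+1}-K_{i+2}$, with $K_{\ell+1}=1$ and $K_{\ell+2}=0$. So two consecutive $K_i$ never both vanish, and $t_i=K_i/K_{i+1}$.
\end{proof}

Finally, we need limits of graphs. Let $(G_i)$ be a sequence of connected graphs of bounded degree with $|G_i|\to\infty$. For any choice of roots, a diagonal argument gives a subsequence along which the rooted ball of each radius is eventually constant. These balls define an infinite connected rooted graph, which we call a \emph{local limit} of $(G_i)$. A \emph{bounded eigenvalue} of an infinite graph is a number $x$ for which $Af=xf$ has a nonzero bounded solution.

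For $0\le a\le b\le\infty$, let $Y_{a,b}$ be the tree in which three paths of lengths $a$, $b$ and $\infty$ start from a common centre. Thus $Y_{0,0}$ is the ray and $Y_{0,\infty}$ is the line. The \emph{model trees} are
\[
Y_{0,0},\qquad Y_{0,\infty},\qquad Y_{1,k}\quad(1\le k\le\infty),\qquad Y_{2,2}.
\]

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}
\item[(a)] If $(G_i)$ is as above and $G_i$ has an eigenvalue tending to $x$, then $x$ is a bounded eigenvalue of some local limit of $(G_i)$.
\item[(b)] Each model tree has at most one bounded eigenvalue greater than $2$. There is none for the ray, the line and $Y_{1,1}$, and it equals $\beta$ for $Y_{1,\infty}$ and $Y_{2,2}$. The only model tree for which it equals $\alpha$ is $Y_{1,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), root $G_i$ at a vertex where an eigenvector has largest absolute value, normalize the value there to be $1$, and pass to a pointwise limit along a subsequence.

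For (b), let $x>2$. A bounded solution on $Y_{a,b}$ is determined by its value at the centre $o$, and it takes the value $g_kf(o)$ at the neighbour of $o$ on a path of length $k\le\infty$. The equation at $o$ is then $x=g_a+g_b+1/z$, that is,
\begin{equation}\label{eq:spider}
z=g_a+g_b,\qquad\text{or equivalently}\qquad q=s_a+s_b.
\end{equation}
There is at most one solution, because $z$ increases with $x$ and $g_a+g_b$ does not. We have $s_1=q/(q+1)$ and $s_2=q(q+1)/(q^2+q+1)$. So \eqref{eq:spider} has no solution with $q>1$ for the ray, the line or $Y_{1,1}$. It becomes $q^2=q+1$ for $Y_{1,\infty}$ and $Y_{2,2}$, and $q^3=q+1$ for $Y_{1,2}$. Since $s_k\ne s_2$ for $k\neq2$, no other $Y_{1,k}$ has the solution $q=\theta$.
\end{proof}

\section{Warm-up: reading a word from one eigenvalue}\label{sec:warmup}

A \emph{chain} is a tree obtained from a path $0,1,\dots,\ell$, with $\ell\ge1$, by attaching
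\begin{itemize}
\item legs of lengths $1$ and $2$ at the vertex $0$;
\item one leaf at each of some of the vertices $1,\dots,\ell-1$, which we call \emph{hubs};
\item either nothing, or two legs of length $2$, at the vertex $\ell$.
\end{itemize}
A chain is \emph{$L$-sparse} if its branch vertices are at mutual distance at least $L$ and $0$ is its only head.

Let $\W_L$ be the set of nonempty words $\w=(w_1,\dots,w_m)$, of any length, whose letters are integers $w_j\ge L$. We always assume $L\ge4$. Put $b_0=0$ and $b_j=w_1+\dots+w_j$. The tree $T_{\w}$ is the chain with hubs $b_1,\dots,b_m$, with $\ell=b_m+1$, and with nothing attached at $\ell$. It is $L$-sparse, and
\begin{equation}\label{eq:size}
|T_{\w}|=5+\sum_{j=1}^m(w_j+1).
\end{equation}
Distinct words give nonisomorphic trees, since the $b_j$ are the distances from the head to the other branch vertices.

We study the continued fraction \eqref{eq:cf} of a chain in the coordinate
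\[
r_i=\frac{z-t_i}{t_i-z^{-1}}\in\mathbb R\cup\{\infty\}.
\]
Note that $r_i=-1$ exactly when $t_i=\infty$. Direct substitution gives
\begin{align}
r_i&=r_{i+1}/q &&\text{if }y_i=x,\label{eq:bare}\\
r_i&=\Psi(\sigma):=\frac{\sigma-1}{q-\sigma}&&\text{if }t_i=x-\sigma/z.\label{eq:psi}
\end{align}
The \emph{marks} of a chain are its hubs together with one final position, which is $\ell$ if legs are attached at $\ell$, and $\ell+1$ otherwise. The \emph{value} of a mark $i$ is $r_i$. By \eqref{eq:bare}, the distance between two marks enters only through a power of $q$. The next lemma locates the values accurately enough for this power to be read off.

\begin{lemma}\label{lem:values}
There are $L_0$ and $\delta>0$ such that, if $|x-\alpha|\le\delta$, then $1.324\le q\le1.326$, and the value $R$ of any mark of an $L_0$-sparse chain satisfies:
\begin{enumerate}
\item[(i)] $R=-1$ if the mark is $\ell+1$;
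\item[(ii)] $R=1/q$ if the mark is a hub at $\ell-1$;
\item[(iii)] $-R\in J:=[2.31,2.34]$ if the mark is a hub that is not the last branch vertex;
\item[(iv)] $-R\in U:=[2.31,2.91]\cup[3.31,3.34]\cup[4.63,4.66]$ if the mark is any other hub;
\item[(v)] $-R\in[2.74,2.77]$ if the mark is $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the definition of $t_{\ell+1}$. In (v), we have $R=\Psi(2s_2)$ by \eqref{eq:psi}. In (ii) and (iv), the mark is the last branch vertex, say at $\ell-k$, and $R=\Psi(s_1+s_k)$. Here $k\ne2$, since the chain has only one head. For $k=1$ we get $\Psi(2q/(q+1))=1/q$. At $x=\alpha$, the values of $s_1,\dots,s_5$ are, to six places,
\[
0.569840,\qquad 0.754878,\qquad 0.843855,\qquad 0.894558,\qquad 0.926273.
\]
This gives, to three places,
\[
\begin{array}{c|ccccc}
\sigma & s_1+s_3 & s_1+s_4 & s_1+s_5 & s_1+1 & 2s_2\\ \hline
-\Psi(\sigma) & 4.649 & 3.325 & 2.895 & 2.325 & 2.755
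\end{array}
\]
The function $\Psi$ is increasing for $\sigma>q$, so for $k\ge5$ the number $-\Psi(s_1+s_k)$ lies between the third and fourth entries. The five entries depend continuously on $x$, and (iv) and (v) follow when $\delta$ is small.

We prove (iii) by moving from right to left. Let $i$ be a hub as in (iii). The next mark is a branch vertex, and we may assume that its value has absolute value at most $5$. Then $|r_{i+1}|\le5q^{1-L_0}$ by \eqref{eq:bare}. Thus $t_{i+1}$ is as close to $z$ as we wish when $L_0$ is large. Hence $r_i=\Psi(s_1+z/t_{i+1})$ is as close as we wish to $\Psi(s_1+1)$, uniformly over all chains, and (iii) follows.
\end{proof}

\begin{proposition}\label{prop:chains}
Let $\w\in\W_{L_0}$ and let $H$ be an $L_0$-sparse chain. If $H$ and $T_{\w}$ have a common eigenvalue $x$ with $|x-\alpha|\le\delta$, then $H=T_{\w}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:continuant}, both chains have $t_0=0$. Let $j\in\{0,\dots,m-1\}$ be maximal such that the first $j$ marks of $H$ are hubs at $b_1,\dots,b_j$. The two chains have the same $y_0,\dots,y_{b_j}$. Running \eqref{eq:cf} forwards, we see that they have the same $r_i$ for all $i\le b_j+1$.

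Let $R$ be the value of $b_{j+1}$ in $T_{\w}$. Let the first mark of $H$ after $b_j$ be $b_{j+1}+e$, where $e\in\mathbb Z$, and let $R'$ be its value. Computing $r_{b_j+1}$ in both chains by \eqref{eq:bare} gives
\begin{equation}\label{eq:compare}
R'=q^eR.
\end{equation}
If $j=m-1$, then $R=1/q$, and so $R'>0$. By Lemma~\ref{lem:values}, the mark of $H$ is of type (ii) and $e=0$. This says that $H=T_{\w}$.

Suppose that $j<m-1$, so that $-R\in J$. The bounds on $q$ give
\[
q^{-1}J\subset(0,1.77),\qquad qJ\subset(3.05,3.11),\qquad q^2J\subset(4.04,4.12),\qquad q^3J\subset(5.3,\infty).
\]
Thus $q^eJ$ meets $U$ only when $e=0$. If the mark of $H$ were of type (iii), (iv) or (v), we would have $-R'\in U$, hence $e=0$ and $-R'\in J$. This rules out type (v), and types (iii) and (iv) contradict the maximality of $j$. Type (ii) has the wrong sign. So the mark is of type (i), and $R'=-1$. As $q^{-2}J\subset(1.3,\infty)$ and $q^{-4}J\subset(0,0.8)$, we must have $e=-3$.

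This cannot happen if $H=T_{\w'}$ for a word $\w'$. In such a chain, the mark of type (i) is preceded by a hub of positive value. But either $j=0$, in which case there is no preceding hub, or $b_j$ has the same negative value in $H$ as in $T_{\w}$. We have therefore proved the proposition for all $H$ of the form $T_{\w'}$.

Now let $H$ be arbitrary. By \eqref{eq:bare} and \eqref{eq:compare}, the chain $T_{\w}$ has $r_i=q^{-3}R=-1$ at $i=b_{j+1}-3$. So $t_i=\infty$ and $t_{i+1}=0$. By Lemma~\ref{lem:continuant}, $x$ is an eigenvalue of the part of $T_{\w}$ that starts at $b_{j+1}-2$. In that subtree $b_{j+1}$ is a head, and the subtree is isomorphic to $T_{\w'}$ with $\w'=(w_{j+2},\dots,w_m)$. The case already proved gives $\w'=\w$, which is impossible because $\w'$ is shorter.
\end{proof}

\section{Graphs of small spectral radius}\label{sec:small}

We now describe the local structure of an arbitrary competitor. Theorem~\ref{thm:main} needs only the case $p=\phi$ of the following lemma.

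\begin{lemma}\label{lem:models}
Let $p\in\{\phi,\mu,\eta\}$, and let $(H_i)$ be connected graphs with $|H_i|\to\infty$ and $\limsup\rho_p(H_i)\le\beta$. Then every local limit of $(H_i)$ is either a model tree or a triangle with a ray attached at one vertex. The second case does not occur for $p=\phi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monotone}, the degrees are bounded, and every finite subgraph of a local limit $X$ has $\rho_p\le\beta$. Throughout the proof we evaluate at $x=\beta$, where \eqref{eq:spider} gives
\[
z=g_1+g_\infty=2g_2.
\]
Call a finite rooted graph $(F,o)$ \emph{forbidden} if $p(F-o)>0$ and $S_p(F,o)>z$. By Lemma~\ref{lem:glue}, attaching a leg of length $k$ at $o$ gives a graph on which $p$ has the value
\[
p(F-o)\,\phi(P_k)\bigl(1/g_{k+1}-S_p(F,o)\bigr).
\]
This is negative for large $k$, which forces a root greater than $\beta$. Hence $X$ has no subgraph consisting of a forbidden $(F,o)$ and a ray that meets $F$ only in its initial vertex $o$.

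The following are forbidden. We write $S=S_p(F,o)$ and use that $2g_1=2/x>1/z$.
\begin{enumerate}
\item[(a)] Three leaves at $o$. Here $S=3g_1>g_1+g_\infty$.
\item[(b)] Legs of lengths $2$ and $3$ at $o$. Here $S=g_2+g_3>2g_2$.
\item[(c)] A leaf at $o$, together with a path from $o$ to another vertex that carries two leaves. Here $S=g_1+g$, where $g$ is obtained from $1/(x-2g_1)$ by applying $u\mapsto1/(x-u)$ zero or more times. The starting value lies in $(1/z,1)$, and the map preserves this interval. So $p(F-o)>0$ and $S>g_1+g_\infty$.
\item[(d)] A cycle of length $k\ge4$, or of length $k=3$ when $p=\phi$. Here $S=2g_{k-1}$ for $\mu$ and $\eta$, while $S=2g_{k-1}+2/\phi(P_{k-1})$ for $\phi$.
\item[(e)] For $p\ne\phi$, a triangle through $o$ with a leaf at another of its vertices. Here $F-o=P_3$, and $S_\eta=(2x^2-2)/(x^3-2x)=2g_3$, while $S_\mu=(2x^2-1)/(x^3-2x)$ is larger still.
\end{enumerate}
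As $X$ is infinite, connected and locally finite, every nonempty finite set of vertices is met by some ray in exactly its initial vertex.

Suppose first that $X$ is a tree. By (a), its maximum degree is at most three. If it had two branch vertices $u$ and $v$, take a ray that meets the path between them only in its initial vertex $o$. Then $o$ is a branch vertex, say $o\ne v$, and we find (c). So $X$ has at most one branch vertex, and by (b) it is a model tree.

Suppose next that $X$ has a cycle. By (d), $p\ne\phi$ and every cycle is a triangle. Consider a triangle $ouv$ and a ray that meets it only in its initial vertex $o$. A further neighbour of $u$ or $v$ would give a longer cycle if it lay on the ray, and would give (e) otherwise. So $u$ and $v$ have degree two. Deleting the edge $uv$ from every triangle leaves a spanning tree, to which the previous paragraph applies. This tree has two leaves with a common neighbour, so it is $Y_{1,1}$. Hence $X$ is a triangle with a ray attached.
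\end{proof}

We shall use Lemma~\ref{lem:models} in the following form. Suppose that $p=\phi$ or that the $H_i$ are triangle-free, and fix $D\ge3$. Then, for all large $i$,
\begin{equation}\label{eq:local}
\parbox{0.8\textwidth}{the ball of radius $D$ about each branch vertex of $H_i$ is isomorphic to the ball of radius $D$ about the centre of $Y_{2,2}$ or of some $Y_{1,k}$.}
\end{equation}
Indeed, rooting at exceptions would produce a local limit that is not a model tree. In particular, the branch vertices have degree three and are at mutual distance at least $D$, and each of them has a leg of length $1$ or two legs of length $2$.

\subsection{The isolated factor}

Fix the interval
\[
I=[2.01,2.03].
\]
It contains $\alpha$ in its interior and does not contain $\beta$. We show that each head contributes an eigenvalue in $I$, and that $T_{\w}$ has no other eigenvalue there.

\begin{lemma}\label{lem:heads}
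For every $\varepsilon>0$ there is $D$ with the following property. If a graph contains $j$ disjoint balls of radius $D$, each isomorphic as a rooted graph to the ball of radius $D$ about the centre of $Y_{1,2}$, then it has at least $j$ eigenvalues in $[\alpha-\varepsilon,\alpha+\varepsilon]$.
\end{lemma}

\begin{proof}
Take $x=\alpha$. The eigenfunction of $Y_{1,2}$ with value $1$ at the centre has value $z^{-i}$ at distance $i$ along the infinite path. Set it to zero at distances $D$ and beyond, and copy it to one of the balls. The resulting function $f$ has $\|f\|_2\ge1$, while $(A-\alpha)f$ is supported in the same ball and has norm at most $2z^{1-D}$. For large $D$, we thus have $\|(A-\alpha)f\|_2\le\varepsilon\|f\|_2$ on a subspace of dimension $j$. The spectral theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:factor}
If $L$ is large, then for every $\w\in\W_L$ the tree $T_{\w}$ has exactly one eigenvalue $\lambda_{\w}$ in $I$. As $L\to\infty$, uniformly in $\w\in\W_L$,
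\[
\lambda_{\w}=\alpha+o(1)\qquad\text{and}\qquad\rho_\phi(T_{\w})\le\beta+o(1).
\]
\end{proposition}

\begin{proof}
Take any sequence of words $\w\in\W_L$ with $L\to\infty$. Every local limit of the trees $T_{\w}$ is the line, $Y_{1,1}$, $Y_{1,2}$ or $Y_{1,\infty}$. Lemma~\ref{lem:limit} gives the bound on $\rho_\phi(T_{\w})$, and Lemma~\ref{lem:heads} gives an eigenvalue $\alpha+o(1)$.

Now delete the end of the leg of length $2$ at the head. The resulting trees no longer have $Y_{1,2}$ as a local limit, so by Lemma~\ref{lem:limit} they have no eigenvalue in $I$ when $L$ is large. By Cauchy interlacing, $T_{\w}$ has at most one eigenvalue in $I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Among connected graphs, $T_{\w}$ is determined by its spectrum in $I$ together with an upper bound on its spectral radius.

\begin{proposition}\label{prop:rigid}
The following holds for all sufficiently large $L$. Let $\w\in\W_L$, and let $H$ be a connected graph with $\rho_\phi(H)\le\rho_\phi(T_{\w})$. If $H$ has exactly one eigenvalue in $I$, and this eigenvalue is $\lambda_{\w}$, then $H\cong T_{\w}$.
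\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples $(\w,H)$ with $L\to\infty$. We have $\lambda_{\w}\to\alpha$, and $\lambda_{\w}\ne\alpha$ because $\alpha$ is not an eigenvalue of a finite graph. So no graph $H$ occurs infinitely often, and $|H|\to\infty$. By Proposition~\ref{prop:factor} and Lemma~\ref{lem:models}, all local limits of the graphs $H$ are model trees, and \eqref{eq:local} eventually holds for each fixed $D$.

By Lemma~\ref{lem:limit}, one of these local limits is $Y_{1,2}$. After passing to a subsequence, we may assume that $H$ has a head. Two heads would be far apart by \eqref{eq:local}, and Lemma~\ref{lem:heads} would give two eigenvalues in $I$. So for large $L$ the head is unique.

Label the head $0$ and leave it by the edge that is not on its legs of lengths $1$ and $2$. Continue through vertices of degree two, and stop on reaching a leaf. When we reach a branch vertex, the edge by which we arrived leads back to the head, so it is not on a leg. By \eqref{eq:local} there are two possibilities. If the other two edges lie on legs of length $2$, we stop. Otherwise one of them leads to a leaf, and we continue along the remaining one. All edges at the vertices already passed are accounted for, so the walk never returns to a vertex. When it stops, it has exhibited the connected graph $H$ as a chain.

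For large $L$ this chain is $L_0$-sparse and $|\lambda_{\w}-\alpha|\le\delta$. Proposition~\ref{prop:chains} gives $H\cong T_{\w}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L$ large enough for Propositions~\ref{prop:factor} and~\ref{prop:rigid}. Let $\w\in\W_L$ and suppose that $\phi(G)=\phi(T_{\w})$. The component $H$ of $G$ that has the eigenvalue $\lambda_{\w}$ satisfies the hypotheses of Proposition~\ref{prop:rigid}, so $H\cong T_{\w}$. Since $|G|=|T_{\w}|$, there is no other component. Thus $T_{\w}$ is DS.

Given a large $n$, let $m=\lfloor(n-5)/(L+2)\rfloor$. Choose $w_1,\dots,w_{m-1}\in\{L,L+1\}$ freely, and define $w_m$ by $\sum_{j=1}^m(w_j+1)=n-5$. Then $w_m\ge L$, and $|T_{\w}|=n$ by \eqref{eq:size}. These trees are pairwise nonisomorphic, so
\[
|\mathcal D_n|\ge2^{m-1}\ge\exp(cn)
\]
for any fixed $c<(\log2)/(L+2)$ and all large $n$.
\end{proof}

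\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}

Let $T_{\w}^\triangle$ be obtained from $T_{\w}$ by deleting the two legs at $0$ and adding two vertices that form a triangle with $0$. It has one vertex fewer than $T_{\w}$. For a triangle rooted at a vertex $o$, we have
\begin{equation}\label{eq:triangle}
S_\mu=\frac{2x}{x^2-1}=2g_2,
\qquad
S_\eta=\frac{2x-x^{-1}}{x^2-1}=g_1+g_2.
\end{equation}
Consider a triangle whose two vertices other than $o$ have degree two. By \eqref{eq:triangle} and Lemma~\ref{lem:glue}, replacing it with two legs of length $2$ at $o$ multiplies $\mu$ by $x^2-1$. Replacing it with legs of lengths $1$ and $2$ multiplies $\eta$ by $x$. In particular,
\begin{equation}\label{eq:same}
\mu(T_{\w})=\phi(T_{\w})=x\,\eta(T_{\w}^\triangle).
\end{equation}

\begin{proposition}\label{prop:rigid2}
The following holds for all sufficiently large $L$. Let $p\in\{\mu,\eta\}$, let $\w\in\W_L$, and let $H$ be a connected graph with $\rho_p(H)\le\rho_\phi(T_{\w})$. Suppose that $p(H)$ has exactly one root in $I$, and that this root is $\lambda_{\w}$. Then either $H\cong T_{\w}$, or $p=\eta$ and $H\cong T_{\w}^\triangle$.
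\end{proposition}

\begin{proof}
Take a sequence of counterexamples with $p$ fixed and $L\to\infty$. As before, $\lambda_{\w}\to\alpha$ and $\lambda_{\w}\ne\alpha$ imply that $|H|\to\infty$. By Lemma~\ref{lem:models}, for large $L$ every triangle of $H$ has two vertices of degree two and one of degree three. Replace every triangle by legs, using the rule above for $p$. This gives a connected triangle-free graph $H'$ such that $\mu(H')$ and $p(H)$ have the same roots in $(1,\infty)$. In particular, \eqref{eq:local} applies to the graphs $H'$.

We claim that $H'$ is a tree for large $L$. Suppose that it has a cycle along a subsequence. By \eqref{eq:local}, the third neighbour of each branch vertex on the cycle is a leaf. So $H'$ is a cycle with leaves attached, and both the length of the cycle and the distances between the branch vertices tend to infinity. Choose a vertex $v$ on the cycle whose distance from all branch vertices tends to infinity, and let $u_1,u_2$ be its neighbours. Take two copies of the tree $B=H'-v$, and join a new vertex to $u_1$ in the first copy and to $u_2$ in the second. The result $T^*$ is Godsil's path tree \cite{godsil}. Expanding at the new vertex gives
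\[
\phi(T^*)=\mu(B)\bigl(x\mu(B)-\mu(B-u_1)-\mu(B-u_2)\bigr)=\mu(B)\,\mu(H').
\]
Hence $\lambda_{\w}$ is an eigenvalue of $T^*$. But every local limit of the trees $T^*$ is the ray, the line or $Y_{1,\infty}$. This contradicts Lemma~\ref{lem:limit} and proves the claim.

Therefore $\phi(H')=\mu(H')$, and Proposition~\ref{prop:rigid} gives $H'\cong T_{\w}$ for large $L$. No branch vertex of $T_{\w}$ has two legs of length $2$, and $0$ is its only head. So either no triangle was replaced, or $p=\eta$ and exactly one was replaced, at $0$. Thus $H$ was not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Fix $L$ large enough for Propositions~\ref{prop:factor} and~\ref{prop:rigid2}, and let $\w\in\W_L$. Suppose that $\mu(G)=\mu(T_{\w})$. By \eqref{eq:same} and Proposition~\ref{prop:rigid2}, the component of $G$ with the root $\lambda_{\w}$ is isomorphic to $T_{\w}$. Comparing numbers of vertices gives $G\cong T_{\w}$. So $T_{\w}$ is matching unique.

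Suppose that $\eta(G)=\eta(T_{\w}^\triangle)$. In the same way, some component of $G$ is isomorphic to $T_{\w}$ or to $T_{\w}^\triangle$. Since $|G|=|T_{\w}^\triangle|=|T_{\w}|-1$, we must have $G\cong T_{\w}^\triangle$. So the complement of $T_{\w}^\triangle$ is chromatically unique.

Distinct words give nonisomorphic graphs $T_{\w}^\triangle$. The count in Section~\ref{sec:proof}, applied with $n$ and with $n+1$ vertices, now proves both assertions.
\end{proof}

\end{document}
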